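\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Deformations of klt type singularities in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and background}

A normal variety is of klt type if, locally, it carries a boundary with which it is Kawamata log terminal. This is the natural form of log terminality when the canonical divisor is not $\Q$-Cartier; see \cite{dFH09}. Such singularities are rational, and rational singularities deform \cite{Elk}. Klt surface singularities deform as well \cite{EV}, and Sato and Takagi proved that klt singularities deform in every dimension if the generic fiber is $\Q$-Gorenstein \cite{ST}. Without that assumption the situation is much worse; see \cite[Section 9.1]{Ish}, \cite{Sin} and Example \ref{cubic}.

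It is not even known whether klt type is a constructible condition. Choi, Li and Zhou posed the projective form of this problem \cite[Question 1.1]{CLZ}: if a Zariski dense set of fibers in a family is of Fano type, is the general fiber of Fano type? They answered it for weak Fano fibers and for fibers with bounded klt complements. Kim treated surfaces and fibers of constant anticanonical volume \cite{Kim}. The arithmetic analogue is the problem of Hara and Watanabe on singularities of strongly $F$-regular type; see \cite[Conjecture 1.1]{AA}. In each case the difficulty is that a klt boundary on a special fiber may have very large index, and the section defining it need not extend to the family. A log canonical boundary, on the other hand, does extend \cite[Theorem 1.2]{CLZ}.

We therefore begin with a family of log canonical pairs $(Z_t,S_t+B_t)$, where $S_t$ is reduced and $\lfloor B_t\rfloor=0$, and we ask when $(Z_t,B_t)$ is of klt type. No $\Q$-Cartier assumption is made on $K_{Z_t}+B_t$ for any $t$. We prove that \emph{if the family has a simultaneous log resolution and one fiber $(Z_0,B_0)$ is of klt type, then the general fiber is of klt type outside a closed subset of codimension at least four}; see Theorem \ref{main}. Thus klt type deforms in such families of threefolds. The bound is sharp, since the statement fails for fourfolds; see Example \ref{K3}.

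For threefolds the resolution hypothesis disappears when a dense set of fibers is of klt type; see Corollary \ref{dense}. This answers the local form of the question of Choi, Li and Zhou for threefolds having a log canonical anticanonical divisor (Corollary \ref{elephant}). It also answers the projective form for log Calabi--Yau threefolds whose boundary is reduced and supports an effective ample divisor (Corollary \ref{fano}). We do not settle their question in general, even in dimension three; Remark \ref{limits} explains the restriction.

The proof does not try to lift a klt boundary. Instead, we follow a sequence of flips on the special fiber and discard more of the reduced boundary at each stage. A flip fails to deform when a new divisor appears in the special fiber of the flipped family, a phenomenon familiar from \cite{dFH11}. We arrange that any such divisor lies over a set that can be deleted. The resulting exhaustion of the log canonical places resembles Grauert's method of pushing through pseudoconvex sublevel sets, and the use of pole orders along these places is as in \cite{GHK}.

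\section{Preliminaries}

We work over $\mathbb C$, with $\Q$-divisors, and we follow \cite{KM}. A pair $(Z,B)$, where $K_Z+B$ need not be $\Q$-Cartier, is \emph{of klt type} if locally there is $\Delta\ge B$ with $(Z,\Delta)$ klt. On a variety $V$ of klt type, the algebra $\bigoplus_m\cO_V(\lfloor mh\rfloor)$ is finitely generated for every divisor $h$ \cite{BCHM}. Its $\Proj$ is a small normal modification on which $h$ is $\Q$-Cartier and relatively ample. It is an isomorphism wherever $h$ is already $\Q$-Cartier \cite[Lemma 6.2]{KM}.

Let $(Z,D)$ be log canonical (lc). A \emph{model} of $(Z,D)$ is a normal variety $W$ with a birational morphism to $Z$, not necessarily proper, all of whose exceptional divisors are lc places. We write $D_W\ge0$ for the crepant pullback of $D$, and $S_W=\lfloor D_W\rfloor$.

An \emph{lc valuation} is a nontrivial monomial valuation, with real weights, along the components of coefficient one on a log resolution. This notion is independent of the resolution, and the center of an lc valuation is an lc center; see \cite{JM}. We use two further facts.
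\begin{itemize}
\item[(F1)] An intersection of lc centers of an lc pair is a union of lc centers \cite[Theorem 4.41]{Kol}.
\item[(F2)] If $(W,\Delta+W_0)$ is lc and $W_0$ is a normal prime divisor, then every lc center properly contained in $W_0$ is an lc center of the pair obtained by adjunction on $W_0$.
\end{itemize}
For (F2), add a small multiple of a general hypersurface through the center and apply inversion of adjunction \cite{Kaw} at its generic point.

\begin{defn}\label{simul}
Let $(Z,D)$ be lc, and let $Z\to T$ be flat with normal fibers, where $T$ is smooth. A \emph{simultaneous log resolution} is a log resolution $\pi\colon Y\to Z$ with the following properties.
\begin{enumerate}
\item There is an effective exceptional divisor whose negative is $\pi$-ample.
\item The map $\pi$ is birational on each fiber.
\item The variety $Y$, and every stratum of $\Exc(\pi)\cup\pi^{-1}(\Supp D)$, is smooth over $T$ with nonempty irreducible fibers.
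\end{enumerate}
\end{defn}

For a family with irreducible general fiber, such a resolution exists after a dominant \'etale base change. If $T$ is a curve and $0\in T$, then $(Z,D+Z_0)$ is lc, and every lc center of $(Z,D)$ dominates $T$.

\section{Basic definitions and fundamental properties}

We first express the klt type condition in terms of poles of functions.

\begin{defn}
Let $(Z,D)$ be an affine lc pair, and write $D=S+B$ with $S=\lfloor D\rfloor$. An lc valuation $v$ is \emph{blocked} if $v(g)\ge0$ for every $g\in\cO(Z\setminus S)$.
\end{defn}

\begin{lem}\label{criterion}
The locus where $(Z,B)$ is not of klt type is the union of the centers of the blocked valuations. If it is empty, there is $u\in\cO(Z\setminus S)$ such that $(Z,D+\eps\dv u)$ is klt for all small $\eps>0$.
\end{lem}

\begin{proof}
Suppose $(Z,B)$ is of klt type at the generic point of the center of $v$. On a principal open neighborhood $Z_g$ of that point, choose a klt boundary $\Delta\ge B$ with $m(\Delta-D)=\dv u$ for some $m>0$ and some $u$. Comparing log discrepancies gives $v(u)<0$. Since $v(g)=0$ and $g^Nu\in\cO(Z\setminus S)$ for large $N$, the valuation $v$ is not blocked.

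For the converse, pass to an affine open set avoiding the centers of the blocked valuations. Up to scaling, the lc valuations form a compact complex, and $v\mapsto v(g)$ is continuous. So there are $g_1,\dots,g_r\in\cO(Z\setminus S)$ such that every lc valuation is negative on some $g_i$. Let $u$ be a general linear combination of $1,g_1,\dots,g_r$. On a log resolution of the pair and of this linear system, $\dv u=M-P$. Here $M$ is a general member of a free system, and $P\ge0$ contains every component of coefficient one. Thus $D+\eps\dv u$ is klt and is at least $B$ for small $\eps>0$.
\end{proof}

The next construction is an affine modification in the sense of \cite{KZ}.

\begin{defn}
Let $L$ be a $\Q$-Cartier divisor on a normal variety $W$, and write locally $mL=\dv g$. We denote by $W\md L$ the normalization of $\Spec_W\cO_W[g^{-1}]$.
\end{defn}

A normal variety birational over $W$ maps to $W\md L$ exactly when the pullback of $L$ to it is $\le0$. We use the same letter for a $\Q$-Cartier divisor and its pullbacks. Hence
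\begin{equation}\label{trans}
W\md L\md{L'}=W\md{L'}\qquad\text{if }L\le L'.
\end{equation}
Let $W^\sharp\to W$ be the normalized blowup of $\cO_W+\cO_W(mL)$, which is locally the normalized graph of $g\colon W\dashrightarrow\PP^1$. Then $W\md L$ is the complement in $W^\sharp$ of the positive part of $L$.

\begin{lem}\label{mod}
Let $W$ be a model of an lc pair, and let $L$ be $\Q$-Cartier and supported on $S_W$.
\begin{enumerate}
\item $W^\sharp$ and $W\md L$ are models.
\item Suppose that $W$ is projective over an affine variety and that the rational functions $s_1,\dots,s_r$ generate $\cO_W(mL)$. Then $W\md L$ is projective over an affine variety. A valuation $v$ with a center on $W$ has a center on $W\md L$ if $v(s_i)\ge0$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fibers of $W^\sharp\to W$ have dimension at most one. So an exceptional divisor dominates a codimension two subvariety along which a positive and a negative component of $L$ meet. At its generic point, the pair is a cyclic quotient of a smooth surface germ with boundary $xy=0$ \cite[Theorem 4.15]{KM}. Upstairs, $g$ is a unit times $x^ay^{-b}$. The exceptional divisor is therefore monomial, and so it is an lc place.

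(2) Locally, some $s_i$ is a unit times $g^{-1}$ and the others are multiples of it. Hence $W\md L$ is the normalization of the closure of the graph of $(s_1,\dots,s_r)$ in $W\times\mathbb A^r$. Both assertions follow.
\end{proof}

\section{Deformations}

\begin{thm}\label{main}
Let $(Z,D)\to T$ be a family over a smooth curve with a simultaneous log resolution. Write $D=S+B$ with $S=\lfloor D\rfloor$. If $(Z_0,B_0)$ is of klt type for one point $0\in T$, then $(Z,B)$ is of klt type outside a union of lc centers of $(Z,D)$ of codimension at least four.

In particular, if the fibers are threefolds, then $(Z,B)$ is of klt type, and so is $(Z_t,B_t)$ for all but finitely many $t$.
\end{thm}

The proof occupies this section. Put $n=\dim Z_0$. Every lc center meets $Z_0$, so we may work on an affine open set containing the generic point of the special fiber of a given center. We shrink it so that every remaining stratum meets $Y_0$ and $Z_0$ is principal. Only the fiber over $0$ will play a role. By Lemma \ref{criterion}, it suffices to derive a contradiction from the following assumption:
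\[
v\text{ is a blocked valuation whose center on $Z$ has codimension at most three.}
\]

\subsection*{A first model}
Apply Lemma \ref{criterion} to $Z_0$ to obtain $u\in\cO(Z_0\setminus S_0)$ with $(Z_0,D_0+\eps\dv u)$ klt. Then $u$ has a pole along every lc place of $(Z_0,D_0)$.

Let $D_Y$ be the crepant pullback of $D$ to $Y$, and let $S_Y=\sum E_i$ be its part of coefficient one. After blowing up strata of $S_Y$, we may assume that no component of $\dv_{Y_0}u$, other than the $E_{i,0}$, contains a stratum of $S_Y\cap Y_0$. Indeed, the order of such a component is piecewise linear on the cone complex of $S_Y\cap Y_0$, and blowups of strata make it linear on each cone. These blowups extend to $Y$ by Definition \ref{simul}. Put
\[
h=-\sum_i\operatorname{ord}_{E_{i,0}}(u)\,E_i .
\]
All its coefficients are positive.

Choose a $\pi$-ample divisor $A\le0$ supported on $\Exc(\pi)\cup S_Y$ and negative along every $E_i$. Let $\varphi$ be the part of $A$ supported on $S_Y$.

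\begin{lem}\label{first}
There is a model $V$, projective over $Z$, with the following properties.
\begin{enumerate}
\item $Y\dashrightarrow V$ is an isomorphism at the generic point of every stratum of $S_Y+Y_0$.
\item The transform of $\varphi$ is $\Q$-Cartier and ample, with support $S_V$.
\item The fiber $M=V_0$ is normal and is a model of $(Z_0,D_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $N\ge0$, supported exactly on the exceptional divisors outside $S_Y$, such that $\Theta=D_Y+\eps\varphi+N$ has coefficients in $[0,1)$. Let $V$ be the canonical model of the klt pair $(Y,\Theta)$ over $Z$ \cite{BCHM}. It is the ample model of $\eps\varphi+N$.

A section of a multiple of this divisor is a regular function on $Z$. So $N$ is fixed and is contracted, which gives (2) and shows that $V$ is a model. Sections of multiples of $A$ embed $Y\setminus\Supp N$, which gives (1).

By (1) and (2), the pair $(V,D_V+\eps\varphi+V_0)$ is plt, so $V_0$ is normal. Since $\varphi\le0$ is ample, the exceptional locus of $V\to Z$ lies in $S_V$. An exceptional divisor of $V_0\to Z_0$ is therefore a component of $S_V\cap V_0$, and it is an lc place by (F1) and (F2).
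\end{proof}

\subsection*{Models of the special fiber}
On $M$, the function $u$ is a section of $\cO_M(h)$. It generates this sheaf on an open set $M^\circ$ containing the generic point of every lc center. Moreover, on any model of $(Z_0,D_0)$, the pullback of $D_0+\eps\dv u$ is an effective klt boundary for small $\eps$. In particular, $M$ is of Fano type over $Z_0$.

For rational $\lambda\ge0$, let $M_\lambda$ be the ample model of $\varphi+\lambda h$ over $Z_0$. The sections in $u^{m\lambda}H^0(M,m\varphi)$ embed $M^\circ$. Hence $M\dashrightarrow M_\lambda$ is an isomorphism at the generic point of every lc center. It is also an isomorphism in codimension one, because every exceptional divisor of $M$ is an lc center.

By finiteness of ample models \cite[Corollaries 1.1.5 and 1.3.2]{BCHM}, applied on a small $\Q$-factorialization, there are rational numbers
\[
0=\lambda_0<\lambda_1<\dots<\lambda_r,\qquad \psi_k:=\varphi+\lambda_kh,
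\]
such that $\psi_r\ge h$ and $M_\lambda$ is a fixed variety $M^k$ for $\lambda_k<\lambda<\lambda_{k+1}$. Both $\varphi$ and $h$ are $\Q$-Cartier on $M^k$. The divisors $\psi_k$ and $\psi_{k+1}$ are semiample there, and they define morphisms to $M_{\lambda_k}$ and $M_{\lambda_{k+1}}$.

By Lemma \ref{mod}, the variety $M_{\lambda_k}\md{\psi_k}$ is projective over the spectrum $Q_k$ of its ring of regular functions. For $0<k<r$ we have projective birational morphisms
\begin{equation}\label{wall}
M^{k-1}\md{\psi_k}\longrightarrow M_{\lambda_k}\md{\psi_k}\longleftarrow M^k\md{\psi_k}.
\end{equation}
They are isomorphisms at the generic points of all lc centers, because the construction is local on $M_{\lambda_k}$. They are therefore small, by Lemma \ref{mod}(1). Since pullback by an affine morphism preserves ampleness, $\psi_k$ is ample on the middle term, and $\psi_k+\eps h$ is ample on the right term for small $\eps>0$.

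\subsection*{Lifting the models}
We now lift enough of these varieties to keep track of $v$.

\begin{defn}
A \emph{chart} is a model $W$ of $(Z,D)$, projective over $Z_W=\Spec H^0(W,\cO_W)$, together with $\Q$-Cartier divisors $\varphi$ and $h\ge0$ supported on $S_W$, such that:
\begin{itemize}
\item[(a)] $\Supp h=S_W$, and this set contains every lc center of $(W,D_W+W_0)$ other than $W_0$;
\item[(b)] $v$ has a center on $W$, and this center meets $W_0$;
\item[(c)] $v(g)\ge0$ for every $g\in\cO(W\setminus S_W)$.
\end{itemize}
The chart \emph{lifts} $M^j\md{\psi_k}$, where $j\in\{k-1,k\}$, if $W_0$ is identified over $Z_0$ with the preimage in $M^j\md{\psi_k}$ of an affine open subset of $Q_k$, compatibly with $\varphi$ and $h$.
\end{defn}

A model has no vertical exceptional divisors, so $W_0$ is reduced and irreducible. By (a), the pair $(W,D_W-\eps h+W_0)$ is plt, so $W_0$ is normal.

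Given a chart, let $p\in Z_W$ be a generic point of the special fiber of the center of $v$. Our assumption on $v$ gives
\begin{equation}\label{dim}
\dim\overline{\{p\}}\ge n-3.
\end{equation}
By (F1), the generic point of some lc center of $(W,D_W+W_0)$ lies over $p$. To \emph{shrink} the chart means to invert a function $g\in\cO(Z_W)$ that does not vanish at $p$. Since $v(g)=0$, the result is again a chart, and it lifts the same variety.

\begin{lem}\label{start}
Some chart lifts $M^0\md{\psi_0}=M^0$.
\end{lem}

\begin{proof}
The variety $V$ of Lemma \ref{first} is of klt type. Put $W=\Proj_V\bigoplus\cO_V(mh)$. The morphism $W\to V$ is an isomorphism outside $S_V$ and over the generic point of every lc center of $(V,D_V+V_0)$. Thus $W$ is a chart, and (c) holds because $v$ is blocked.

A divisor contracted by $W_0\to M$ would lie in the preimage of $\Supp\varphi$, which is $S_W$. By (F1) it would be an lc center, which is impossible. So $W_0\to M$ is small. Since $\varphi+\eps h$ is ample on $W_0$, we get $W_0=M^0$.
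\end{proof}

\begin{prop}\label{cut}
Suppose that $W$ lifts $M^k\md{\psi_k}$. After shrinking $W$, the variety $W\md{\psi_{k+1}}$ is a chart lifting $M^k\md{\psi_{k+1}}$, and $\psi_{k+1}$ is semiample and $\le0$ on it.
\end{prop}

\begin{proof}
Put $L=\psi_{k+1}$. Choose $m$ so that $mL$ is Cartier on $W$ and free on $W_0$. Kawamata--Viehweg vanishing for the pullback of $D_0+\eps\dv u$ gives $H^1(W_0,mL)=0$. By Nakayama's lemma, the finite $\cO(Z_W)$-module $H^1(W,mL)$ vanishes at $p$. After shrinking, sections lift from $W_0$, and after shrinking again, $mL$ is free on $W$.

Its sections have poles only on $S_W$. So by (c) and Lemma \ref{mod}, $W\md L$ is a model, it is projective over an affine variety, and $v$ has a center on it. Conditions (a) and (c) are inherited from $W$.

We check (b). The center $C$ of $v$ on $W^\sharp$ meets the special fiber, because $W^\sharp\to W$ is proper. Suppose that a component of $C\cap W^\sharp_0$ lies in the divisor $P=W^\sharp\setminus W\md L$. It has codimension one in $C$, and $C\not\subset P$, so it is a component of $C\cap P$. As $P\subset S_{W^\sharp}$, it is an lc center of $(W^\sharp,D_{W^\sharp})$ by (F1). This is impossible, since those centers dominate $T$.

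Finally, $W\md L_0$ is normal and birational to $W_0$. Locally it is finite over $W_0\times\mathbb A^1$, by means of the inverse of a local equation of $mL$. Hence it equals $W_0\md L$, and \eqref{trans} finishes the proof.
\end{proof}

The bound on the codimension is used only in the next step.

\begin{prop}\label{flip}
Let $0<k<r$. Suppose that $W$ lifts $M^{k-1}\md{\psi_k}$ and that $L=\psi_k$ is semiample and $\le0$ on $W$. Then some chart lifts $M^k\md{\psi_k}$.
\end{prop}

\begin{proof}
Shrink so that every lc center of $(W,D_W+W_0)$ meets $W_0$. Let $\rho\colon W\to\overline W$ be the ample model of $L$ over $Z_W$. On $W_0$ it contracts exactly the curves contracted by the left map of \eqref{wall}. By (F1) and (F2), $\Exc(\rho)$ contains no lc center of $(W,D_W+W_0)$. In particular, $\rho$ is small. The set $\Exc(\rho)\cap W_0$ has dimension at most $n-2$, so its image $R\subset\overline W$ satisfies
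\[
\dim R\le n-3.
\]

At the generic point of each lc center of $(\overline W,D_{\overline W})$, the divisor $h$ is $\Q$-Cartier and passes through that point. On an affine open set, sections of its multiples therefore have poles along every lc valuation. By Lemma \ref{criterion}, $\overline W$ is of klt type, so we can form
\[
W^+=\Proj_{\overline W}\bigoplus_m\cO_{\overline W}(\lfloor mh\rfloor).
\]
Both $h$ and $\varphi=L-\lambda_kh$ are $\Q$-Cartier on $W^+$. The map $W\dashrightarrow W^+$ is an isomorphism in codimension one and at the generic points of all lc centers. Hence $W^+$ is a chart.

We claim that, after shrinking, no prime divisor $F$ of $W_0^+$ maps into $R$. Let $x\in R$ be the generic point of the image of such a divisor. Note that $x$ is not the generic point of an lc center.

Suppose first that $x\in\Supp L$. Since $L\le0$ is $\Q$-Cartier on $\overline W$, we have $F\subset\Supp L\subset S_{W^+}$. By (F1), $F$ is an lc center of $(W^+,D_{W^+}+W_0^+)$. Its image is then an lc center, a contradiction.

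Thus $x\notin\Supp L$. Since $L\le0$ is ample over $Z_W$, every curve contracted by $\overline W\to Z_W$ lies in $\Supp L$. So this map is an isomorphism near $x$, and $x$ is the only point over its image $x'$. The generic point of an lc center lies over $p$, so $x'\ne p$. By \eqref{dim} and the bound on $\dim R$, the closure of $x'$ does not contain $p$. We can remove it by shrinking, which proves the claim.

Now $W_0\dashrightarrow W_0^+$ is an isomorphism in codimension one. By \eqref{wall}, $W_0^+$ is isomorphic in codimension one to the corresponding open subset of $M^k\md{\psi_k}$. Both are projective over the same affine variety, and $\psi_k+\eps h$ is ample on both for small $\eps>0$. Hence they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with Lemma \ref{start}, and apply Propositions \ref{cut} and \ref{flip} in turn. We reach a chart $W$ lifting $M^{r-1}\md{\psi_r}$. Since $\psi_r\ge h$, this variety is $M^{r-1}\setminus\Supp h$, which has no lc centers. But the center of $v$ meets $W_0$, so $W_0$ has an lc center by (F1) and (F2). This contradiction proves the first assertion. The last assertion follows by restricting klt boundaries to general fibers.
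\end{proof}

\section{Dense sets of fibers, Fano type varieties, and examples}

In this section a \emph{family of threefolds} is a dominant morphism of varieties whose general fiber is an irreducible threefold.

\begin{cor}\label{dense}
Let $Z\to T$ be a family of threefolds, and let $(Z,S+B)$ be lc, with $S$ reduced and $\lfloor B\rfloor=0$. If $(Z_t,B_t)$ is of klt type for a Zariski dense set of $t\in T$, then it is of klt type for all $t$ in a dense open set.
\end{cor}

\begin{proof}
We may assume that $Z$ is affine and, after an \'etale base change, that there is a simultaneous log resolution. By Lemma \ref{criterion}, it suffices to rule out a blocked valuation $v$.

For each $m$, the formation of $\cO_Z(mS)$ commutes with base change over a dense open set $T_m\subset T$. Choose a smooth curve $C\subset T$ that meets $\bigcap_mT_m$ and passes through a point with fiber of klt type. Let $v_C$ be the lc valuation of $Z_C$ with the same weights as $v$. Every function in $\cO(Z_C\setminus S_C)$ is a $\mathbb C(C)$-linear combination of restrictions of functions in $\cO(Z\setminus S)$. Restriction does not decrease monomial valuations, so $v_C$ is blocked. This contradicts Theorem \ref{main}.
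\end{proof}

In the next statement, no boundary is given on the total space.

\begin{cor}\label{elephant}
Let $Z\to T$ be a family of threefolds with $Z$ normal. Suppose that, for a Zariski dense set of $t$, the fiber $Z_t$ is of klt type and locally has a divisor $D_t\in|-K_{Z_t}|$ with $(Z_t,D_t)$ lc. Then the same holds for all $t$ in a dense open set.
\end{cor}

\begin{proof}
Assume that $Z$ is affine. Let $D$ be a general member of a linear system generating $\cO_Z(-K_Z)$. On a log resolution of this system, the crepant pullback of $D$ is $F+G$, where $F$ is fixed and exceptional and $G$ is a general member of a free system.

For general $t$, the system generates $\cO_{Z_t}(-K_{Z_t})$. So the crepant pullback of any local anticanonical divisor on $Z_t$ is at least $F_t$. After shrinking $T$, the hypothesis therefore bounds the coefficients of $F$ by one. Thus $(Z,D)$ is lc and $D$ is reduced. Apply Corollary \ref{dense} with $B=0$.
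\end{proof}

\begin{cor}\label{fano}
Let $X\to T$ be a projective family of threefolds. Suppose that $(X,S)$ is lc, that $S$ is reduced, that $K_X+S\sim_{\Q,T}0$, and that $S$ supports an effective relatively ample divisor $H$. If a Zariski dense set of fibers is of Fano type, then so is the general fiber.
\end{cor}

\begin{proof}
By Corollary \ref{dense}, the general fiber $X_t$ is of klt type. Every lc valuation of $(X_t,S_t)$ is then negative on some element of $\cO(X_t\setminus S_t)$. For valuations centered on the affine variety $X_t\setminus H_t$, this is Lemma \ref{criterion}. For the others, use a section of a very ample multiple of $H_t$. As in the proof of that lemma, we obtain a klt boundary $\Delta=S_t+\eps\dv u$ whose support contains $S_t$. Then $(X_t,\Delta-\delta H_t)$ is log Fano for small $\delta>0$.
\end{proof}

Our examples are cones. Let $X$ be smooth and projective, let $S\in|-K_X|$ have simple normal crossings, and let $A$ be ample. The cone $Z=\Spec\bigoplus H^0(X,mA)$, with the cone $D$ over $S$, is an lc pair. If $X$ is of Fano type, then $Z$ is of klt type; see \cite[Lemma 3.1]{Kol}. If $S$ is not big, then $\cO(Z\setminus D)$ has no elements of negative degree. In that case the order along the vertex is blocked, and $Z$ is not of klt type. In families we take $A$ sufficiently ample, so that the cones form a flat family.

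\begin{eg}\label{cubic}
The simultaneous resolution cannot be dropped from Theorem \ref{main}. Let smooth plane cubics degenerate to a triangle. Choose nine sections of this family that specialize to distinct smooth points on one side of the triangle, and blow them up in $\PP^2\times T$. The special surface is the blowup of nine collinear points, so it is of Fano type. On the general surface, $-K$ is nef of square zero. The cones form a family of lc threefold pairs with reduced boundary. The special fiber is of klt type and the general fiber is not.
\end{eg}

\begin{eg}\label{K3}
The codimension in Theorem \ref{main} is optimal. Let $S_0\subset\PP^3$ be a smooth quartic containing skew lines $\ell$ and $\ell'$, with hyperplane class $H$. The class
\[
\Gamma=H+\ell+2(H-\ell')
\]
has degree one on $\ell$, and degree at least $H\cdot C$ on every other curve $C$. It is ample, and it is free by \cite{SD}. Put $N=4H-\Gamma=(H-\ell)+2\ell'$. Then $H\cdot N=5$ and $N^2=-4$. The lattice spanned by $H$ and $N$ has discriminant $-41$, so it is primitive.

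Deform $S_0$ over a curve so that the very general quartic $S_t$ has exactly this Picard lattice. A smooth member of $|\Gamma|$ deforms to curves $\Gamma_t\subset S_t$. Let $X_t$ be the blowup of $\PP^3$ along $\Gamma_t$. Then $S_t\subset X_t$ is anticanonical, with normal bundle $N$.

For very general $t$, the class $N$ is not pseudo-effective. Otherwise its Zariski decomposition would contain a $(-2)$-curve $C$ with $N\cdot C\le-1$. The coefficient of $C$ would be at least $1/2$, so $d=H\cdot C\le10$. Writing $C=xH+yN$ gives $d^2+8=41y^2$, which has no solution in this range. Hence $S_t$ is not big on $X_t$.

On $X_0$, blow up $\ell'$, and then blow up the copy of $\ell'$ in the strict transform of $S_0$. Let $E$ be the second exceptional divisor. The final strict transform $S'$ has the nef normal bundle $H-\ell$, so $S'$ is nef. Also $S'^2\cdot E=(H-\ell)\cdot\ell'=1$. Writing $E$ as a difference of ample divisors and applying \cite[Theorem 2.2.15]{Laz}, we see that $mS'+E$ is big for $m\gg0$. So $S_0$ is big. Write $S_0\sim_\Q A'+G$ with $A'$ ample and $G\ge0$ not containing $S_0$. Then $(X_0,(1-\eps)S_0+\eps G)$ is log Fano.

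The cones over $(X_t,S_t)$ form a family of lc fourfold pairs with reduced boundary, and blowing up the vertices gives a simultaneous log resolution. The special fiber is of klt type and the very general fiber is not.
\end{eg}

\begin{rem}\label{limits}
We assume that the pair $(Z_0,B_0)$ is of klt type, which is stronger than assuming this of $Z_0$ when $B\ne0$. Under the weaker assumption, $u$ may need poles along $B_0$. The modification $W\md L$ could then extract divisors that are not lc places, and our argument would not apply. This is why Corollaries \ref{elephant} and \ref{fano} require a reduced boundary.
\end{rem}

\begin{thebibliography}{BCHM}
\bibitem[AA]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, arXiv:2611.26163.
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.
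\bibitem[CLZ]{CLZ} S.~R.~Choi, Z.~Li and C.~Zhou, \emph{Variation of cones of divisors in a family of varieties -- Fano type case}, arXiv:2504.04109.
\bibitem[dFH09]{dFH09} T.~de~Fernex and C.~D.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009), 393--414.
\bibitem[dFH11]{dFH11} T.~de~Fernex and C.~D.~Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011), 97--126.
\bibitem[Elk]{Elk} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.
\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Two-dimensional quotient singularities deform to quotient singularities}, Math. Ann. \textbf{271} (1985), 439--449.
\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.
\bibitem[Ish]{Ish} S.~Ishii, \emph{Introduction to singularities}, Springer, 2014.
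\bibitem[JM]{JM} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.
\bibitem[KZ]{KZ} S.~Kaliman and M.~Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.
\bibitem[Kaw]{Kaw} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.
\bibitem[Kim]{Kim} D.~Kim, \emph{On volumes and the generic invariance of Fano type varieties}, arXiv:2506.13603.
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
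\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.
\bibitem[ST]{ST} K.~Sato and S.~Takagi, \emph{Deformations of log terminal and semi log canonical singularities}, Forum Math. Sigma \textbf{11} (2023).
\bibitem[Sin]{Sin} A.~K.~Singh, \emph{$F$-regularity does not deform}, Amer. J. Math. \textbf{121} (1999), 919--929.
\end{thebibliography}

\end{document}
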